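\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Long-time behavior of the Dirichlet-to-Neumann map]{Long-time behavior of the Dirichlet-to-Neumann map for the Degasperis--Procesi and Camassa--Holm equations on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

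\begin{document}

\begin{abstract}
We study the Degasperis--Procesi and Camassa--Holm equations on the half-line with time-periodic boundary data, making no assumption on the unknown Neumann value. We prove that its long-time dynamics is universal. For every continuous map of an interval there is an open set of smooth periodic boundary data for which the Neumann value of every solution, sampled once per period, iterates that map to any prescribed accuracy. In particular, the Neumann value can be chaotic. In the opposite direction, for the Camassa--Holm equation we find a class of inflow data of arbitrary size and frequency for which the Neumann value always converges to a periodic function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unified transform \cite{F} represents the solution of an integrable equation on the half-line by means of a Riemann--Hilbert (RH) problem. The jump matrix involves more boundary values than a well-posed problem allows one to prescribe. Long-time results obtained in this way therefore start from a hypothesis on the missing values: that they decay when the data decay \cite{BS,BLS}, or that they become periodic when the data are periodic \cite{BKSZ,LF}. Lenells and Fokas \cite{LF} asked whether the second hypothesis is true. The same question arises from the eventual periodicity observed in wavemaker experiments \cite{BPS}.

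Here we study this question for the equation
\begin{equation}\label{eq}
m_t+um_x+bu_x(m+\kappa)=0,\qquad m=u-u_{xx},\qquad b>1,\quad \kappa\ge0,
\end{equation}
in the domain $\Omega=\{x\ge0,\ t\ge0\}$, with the conditions
\begin{equation}\label{bc}
m(x,0)=m_0(x),\qquad u(0,t)=g(t),\qquad m(0,t)=h(t)\ \text{ when } g(t)>0 .
\end{equation}
The unknown boundary value is $u_x(0,t)$. Our main result (Theorem \ref{main}) shows that its long-time behavior can be essentially arbitrary. Given a continuous map $f$ of an interval, there is an open set of smooth periodic pairs $(g,h)$ such that, for \emph{every} initial datum with $m_0+\kappa\ge0$, the normalized samples $p_k$ of $u_x(0,t)$, taken once per period, satisfy $p_{k+1}\approx f(p_k)$ for all $k\ge1$. The number $p_k$ is also the height of a peakon emitted in the $k$th period. As a consequence (Corollary \ref{chaos}), asymptotic periodicity with the period of the forcing fails on an open set of data, and the Neumann value can follow any prescribed sequence, even for zero initial momentum.

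Our second result (Theorem \ref{order}) is positive. If $b=2$, $\kappa=0$, $\inf g>0$ and $0\le gh\le\frac32(\inf g)^2$, then the Neumann value forgets the initial datum, and for periodic data it converges to a periodic function. There is no smallness condition on the amplitude of $g$, and none on its frequency or on the initial datum.

Equation \eqref{eq} is the Camassa--Holm (CH) equation for $b=2$ \cite{CH} and the Degasperis--Procesi (DP) equation for $b=3$ \cite{DHH}. Both are integrable; for general $b$ see \cite{HS}. The RH formalism for DP on the half-line is due to Lenells \cite{L}. Boutet de Monvel, Lenells and Shepelsky \cite{BLS} used it to compute the long-time asymptotics when all three boundary values are of Schwartz class, and they left the Dirichlet-to-Neumann map aside. The inflow--outflow conditions \eqref{bc} were studied for CH on an interval in \cite{Pe,No}. For periodic data, asymptotic periodicity has been established for linear equations \cite{MMH}, for a damped KdV equation with small forcing \cite{BSZ}, and to finite order in perturbation theory \cite{LF}. An instability of the Dirichlet-to-Neumann map for the focusing nonlinear Schr\"odinger equation is described in \cite{KF}. Numerical evidence that a boundary can make an integrable equation chaotic is given in \cite{ADP} and discussed in \cite{AK}. The idea of showing that an equation is intractable by embedding arbitrary dynamics in it appears, for other equations, in \cite{T}.

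The proofs have to deal with the following points.

\begin{enumerate}[$(a)$]
\item The equation has no damping, and the waves emitted in earlier periods accumulate. We control all of them by one Riccati inequality, whose consequences do not depend on the initial datum.

\item A departing peakon acts on the boundary only through its tail. We record this weak signal in the displacement of a thin layer of momentum. The displacement is a Laplace transform of the boundary motion, so it can be made a nearly arbitrary function of the speed of the peakon.

\item The signal must be amplified and restored to its original time scale. We withdraw the layer through the boundary, so that the mass left behind measures the displacement. A strong inflow then turns this mass into the next peakon.

\item For large inflow data there is no reference solution about which to linearize. We show instead that the flow contracts the $L^2$ distance between Weyl functions on the imaginary axis.
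\end{enumerate}

The boundary data in Theorem \ref{main} are large compared with $\kappa$, and $g$ changes sign. The solutions are then $C^1$ with bounded $u_{xx}$, which is the natural class when outflow is followed by inflow. The case $g\le0$, $\kappa>0$ of \cite{BLS} is not covered. We do not claim that chaotic solutions are typical in the sense of measure, and we do not know whether Theorem \ref{order} has an analog for DP.

Section \ref{prel} contains the well-posedness statement and the basic estimate. In Section \ref{constr} we construct the boundary data and analyze one period. Sections \ref{univ} and \ref{inflow} contain the two theorems. Well-posedness is proved in the appendix.

\section{Preliminaries}\label{prel}

We write $\beta=b-1$, $M=m+\kappa$, $M_0=m_0+\kappa$ and $H=h+\kappa$. The data are called \emph{admissible} if
\[
m_0\in L^1\cap L^\infty(\R_+),\qquad g,h\in C^1([0,\infty)),\qquad M_0\ge0,\qquad H\ge0,
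\]
and every bounded time interval is a finite union of closed intervals on each of which $g\ge0$ or $g\le0$. The initial profile is the bounded solution of $u-u_{xx}=m_0$ with $u(0)=g(0)$.

\subsection{Solutions}
A \emph{solution} is a function $u$ with the following properties. The functions $u$ and $u_x$ are continuous in $\Omega$, and $u(0,t)=g(t)$. On bounded time intervals, $u$ is bounded and $m$ is bounded in $L^1\cap L^\infty$. Finally, for each $t$ and almost every $x$,
\begin{equation}\label{transport}
M(x,t)=M_0(\xi)\,e^{-b\int_0^tu_x}\qquad\text{or}\qquad M(x,t)=H(\sigma)\,e^{-b\int_\sigma^tu_x},
\end{equation}
according as the backward characteristic $\dot q=u(q,t)$ through $(x,t)$ reaches a point $(\xi,0)$ with $\xi>0$, or first meets the boundary at time $\sigma$. The integrals are taken along the characteristic. Such a function satisfies \eqref{eq} in the sense of distributions, and $M\ge0$.

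\begin{proposition}\label{wp}
Admissible data determine a unique global solution. For fixed $g$ and $t'$, two solutions satisfy
\[
\sup_{t\le t'}\|u(\cdot,t)-\tilde u(\cdot,t)\|_{W^{1,\infty}}\le C\big(\|m_0-\tilde m_0\|_{L^\infty}+\|h-\tilde h\|_{L^\infty(0,t')}\big),
\]
where $C$ is uniform for data in bounded sets.
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Particles}
We use $Y=e^x\ge1$ as a coordinate and introduce the measures
\[
d\mu=\tfrac12M\,dx,\qquad d\nu=Y^{-\beta}d\mu,\qquad d\omega=Y^{-1}d\mu .
\]
A \emph{particle} is a characteristic, followed until it exits through the boundary. Particles do not cross. They carry the measure $\mu$, which enters at the rate $\frac12g_+H$. For a set $\mathcal S$ of particles, $\mu(\mathcal S)$ denotes the mass of those present at time $t$, and similarly for $\nu$ and $\omega$.

Let $U=u+\kappa$. Solving $U-U_{xx}=M$ gives
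\begin{equation}\label{green}
U=\frac{g+\kappa}{Y}+\int\cG(Y,Y')\,d\mu',\qquad \cG=\frac{Y_<-Y_<^{-1}}{Y_>},
\end{equation}
where $Y_<$ and $Y_>$ are the smaller and the larger of $Y,Y'$. Note that $0\le\cG\le\min(1,Y/Y',Y-Y^{-1})$. The functions $U_\pm=\frac12(U\pm U_x)$ are given by
\begin{equation}\label{Upm}
U_+=Y\int_{Y'>Y}\frac{d\mu'}{Y'},\qquad
U_-=\frac{g+\kappa}Y+\frac1Y\int_{Y'<Y}\Big(Y'-\frac1{Y'}\Big)d\mu'-\frac{U_+}{Y^2}.
\end{equation}
In particular,
\begin{equation}\label{neu}
u_x(0,t)=2B(t)-g(t)-\kappa,\qquad B=\int d\omega .
\end{equation}
Along a particle we have $(\log Y)^{\cdot}=u$ and $(\log d\mu)^{\cdot}=-\beta u_x$. Hence
\begin{align}
\dot Y&=g+\kappa(1-Y)+Y\int\cG\,d\mu'\ \ge\ g-\kappa Y,\label{Ydot}\\
(\log d\mu)^{\cdot}&=\beta(U_--U_+)\ \le\ \beta\big(|g|+\kappa+\mu([1,Y])\big),\label{mudot}\\
(\log d\nu)^{\cdot}&=-\beta(2U_+-\kappa),\label{nudot}\\
(\log d\omega)^{\cdot}&=(\beta-1)U_--(\beta+1)U_++\kappa .\label{omdot}
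\end{align}
These are the peakon equations of \cite{DHH,HS}, written for measures and in the presence of a boundary.

\subsection{A decay estimate}
Let $c_\beta=\min(1,\beta)$.

\begin{lemma}\label{decay}
Let $\cO$ be the set of particles that lie to the right of a given point at time $t'$. For $t\ge t'$ let $Y_*$ be the left endpoint of the half-line they occupy, and put
\[
W=\omega(\cO),\qquad \lambda=(|g|+\kappa)/Y_*+\mu([1,Y_*]).
\]
Then
\begin{equation}\label{ricc}
\dot W\le(|\beta-1|\lambda+\kappa)W-c_\beta Y_*W^2 .
\end{equation}
If $Y_*\ge Y_1$ on $[t',t]$ and $\int_{t'}^t(|\beta-1|\lambda+\kappa)\le\Lambda$, then
\[
W(t)\le e^\Lambda\min\Big(W(t'),\ \frac1{c_\beta Y_1(t-t')}\Big).
\]
\end{lemma}

\begin{proof}
Let $Q=\iint_{Y_*<Y'<Y}Y^{-1}d\mu'\,d\mu$. Then
\[
\int_\cO U_+\,d\omega=Q,\qquad 2Q=2\iint_{Y_*<Y'<Y}Y'd\omega'\,d\omega\ge Y_*W^2 .
\]
By \eqref{Upm}, on $\cO$ we have $-\lambda-U_+\le U_-\le\lambda+\mu([Y_*,Y])$, and the last term has $\omega$-integral $Q$. Integrate \eqref{omdot} over $\cO$, using the upper bound for $U_-$ if $\beta\ge1$ and the lower bound if $\beta<1$. The coefficient of $Q$ is $-2$ in the first case and $-2\beta$ in the second. Outflow only decreases $W$, so \eqref{ricc} follows. The function $V=W\exp(-\int_{t'}^t(|\beta-1|\lambda+\kappa))$ satisfies $\dot V\le-c_\beta Y_1V^2$, which gives the last claim.
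\end{proof}

\begin{remark}
The same computation for all particles gives \eqref{ricc} for $B$, with $Y_*=1$ and the additional term $\frac12g_+H$. For bounded boundary data it follows that $|u_x(0,t)|\le C+2/(c_\beta t)$, with $C$ independent of the initial datum.
\end{remark}

\section{A family of periodic boundary data}\label{constr}

Fix $b>1$, a continuous function $f:\R\to[1,2]$, and $\delta>0$.

\subsection{Construction}
The functions $p\mapsto pe^{-pt}$, $t>0$, span a dense subspace of $C([\frac12,4])$ by the Stone--Weierstrass theorem. Hence there is $\psi\in C_c^\infty(0,\infty)$ with
\[
\Big|\int\psi(t)\,pe^{-pt}dt-(f(p)-1)\Big|\le\frac\delta4,\qquad p\in[\tfrac12,4].
\]
Choose $\epsilon\in(0,1)$ with $\epsilon|\psi|\le1$. Then choose $\chi\in C_c^\infty(0,\infty)$, $0\le\chi\le1$, equal to $1$ on the support of $\psi$ and on so long an interval that $|\int\chi\,pe^{-pt}dt-1|\le\epsilon\delta/4$ for the same $p$. The function $\Phi=\chi+\epsilon\psi$ is nonnegative, is supported in some interval $(t_0,t_1)$ with $t_0>0$, and satisfies
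\begin{equation}\label{Phi}
\Big|\frac1\epsilon\Big(\int\Phi(t)\,pe^{-pt}dt-1\Big)-(f(p)-1)\Big|\le\frac\delta2,\qquad p\in[\tfrac12,4].
\end{equation}

Let $R$ be a large parameter and put
\[
\theta=1/R,\qquad \tau=\log R,\qquad \eta=e^{-R^2}.
\]
We define smooth $\tau$-periodic functions $g_*$ and $H_*$. On $[t_0,t_1]$ we set $H_*=0$ and
\begin{equation}\label{hold}
g_*=\dot Y_0-\nu_0Y_0^\beta(Y_0-Y_0^{-1}),
\end{equation}
where
\[
Y_0=\sqrt{1+\Phi},\qquad \dot\nu_0=-\beta Y_0^\beta\nu_0^2,\qquad \nu_0(t_0)=R^{-\beta}.
\]
Elsewhere we use pulses. A \emph{pulse of volume $v$ and density $\varrho$} on an interval means the following: $g_*$ is $v$ times a nonnegative bump function of integral one, $0\le H_*\le\varrho$, $H_*=\varrho$ on the support of $g_*$, and both functions vanish near the endpoints. For $v>0$, such a pulse inserts the mass $v\varrho/2$. One period consists of the following stages.

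\begin{center}
\begin{tabular}{llll}
stage & interval & volume & density\\\hline
push & $[0,\theta]$ & $R$ & $0$\\
layer & $[t_0-2\theta,t_0-\theta]$ & $\epsilon/R$ & $2R^{1-\beta}/\epsilon$\\
first shift & $[t_0-\theta,t_0]$ & $1/R$ & $0$\\
hold & $[t_0,t_1]$ & see \eqref{hold} & $0$\\
cut & $[t_1,t_1+1]$ & $-(2+\epsilon)/R$ & $0$\\
base & $[t_1+1,t_1+2]$ & $1$ & $2R^{-\beta}$\\
second shift & $[t_1+2,t_1+3]$ & $1$ & $0$
\end{tabular}
\end{center}

\noindent At all other times $g_*=H_*=0$. Let $H_1$ be the $\tau$-periodic function that equals $H_*$ during the base stage and vanishes otherwise. In the rest of this section we consider all admissible data such that, for some $s\in[0,1]$,
\begin{equation}\label{near}
|g-g_*|\le\eta,\qquad |H-H_*-sH_1|\le\eta,\qquad 0\le\kappa\le\eta .
\end{equation}
Constants $C$ and terms $O(\cdot)$ and $o(1)$, as $R\to\infty$, are uniform with respect to these data, \emph{including the initial datum}. A quantity is \emph{negligible} if it is bounded by $e^{-R^2+CR}$. We have
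\[
\int_0^\tau|g|\,dt\le R+C,\qquad \int_\theta^\tau|g|\,dt\le C .
\]

\subsection{One period from an arbitrary state}
Let $\cO$ be the set of particles present at $t=0$. Let $\cD$ consist of those entering during $(0,t_0-2\theta)$, and $\cC$ of those entering during $[t_0-2\theta,\tau]$. From left to right, the order of these sets is $\cC,\cD,\cO$. Put
\[
W=\omega(\cO),\qquad \Delta=R\int_{t_0}^{t_1}\Phi W\,dt,\qquad [r]=\min(1,\max(0,r)).
\]

\begin{lemma}\label{one}
For large $R$ the following statements hold.
\begin{enumerate}[$(a)$]
\item For $\theta<t\le\tau$, $Y\ge R/2$ on $\cO$ and $W\le C/(R(t-\theta))$.
\item For $0\le t\le\tau$, $\mu(\cD)$ is negligible, $Y\le C$ on $\cC$, and $\mu(\cC)\le CR^{-\beta}$.
\item At $t=\tau$, the part of $\cC$ in $\{Y<\frac32\}$ has negligible mass, and
\[
R^\beta\nu(\cC)=1+s+\Big[\frac{\Delta-1}\epsilon\Big]+o(1).
\]
\end{enumerate}
\end{lemma}

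\begin{proof}
The proof has four steps.

\step{Step 1: A priori bounds.}
By \eqref{Ydot}, every particle of $\cO$ that is present at time $\theta$ satisfies $Y\ge R-C$ on $[\theta,\tau]$. Let $[0,t']$ be the largest subinterval of $[0,\tau]$ starting at $0$ on which $\mu(\cC\cup\cD)\le R^{-\beta/2}$. We argue on this interval.

The mass that enters $\cD$ is $O(R\eta)$, and by \eqref{mudot} it grows by a factor of at most $e^{CR}$. Thus $\mu(\cD)$ is negligible. In Lemma \ref{decay} we have $\int_\theta^{t'}\lambda\le C/R+\tau R^{-\beta/2}$, which proves $(a)$. In particular $W\le C/R$ for $t\ge t_0-2\theta$.

On $\cC$, \eqref{Ydot} gives $\dot Y\le|g|+Y^2W+YR^{-\beta/2}$. As long as $Y\le2+\int_\theta^\tau|g|$, the last two terms have time integral $o(1)$, so this bound on $Y$ persists. The mass that enters $\cC$ is $O(R^{-\beta})$. By \eqref{nudot}, $\nu(\cC)\le CR^{-\beta}$, and so $\mu(\cC)\le CR^{-\beta}$. Hence $t'=\tau$, and $(a)$ and $(b)$ are proved.

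On $\cC$ we now have $U_+\le YW+\mu(\cC\cup\cD)\le C(R^{-1}+R^{-\beta})$. By \eqref{nudot},
\begin{equation}\label{frozen}
\text{the $\nu$-mass of each particle of $\cC$ is constant up to a factor $1+o(1)$.}
\end{equation}

\step{Step 2: Insert the layer.}
Let $\cL$ be the set of particles that enter during the layer stage. The particles of $\cC$ that enter outside the layer and base stages have negligible mass. We label a particle of $\cL$ that enters at time $\sigma$ by
\[
\zeta=R\int_\sigma^{t_0-\theta}g_*\,dt\in[0,\epsilon].
\]
Up to an error of negligible total variation, the entering mass has distribution $R^{-\beta}d\zeta/\epsilon$. For $t\le t_1+1$, \eqref{Ydot} gives on $\cL$
\begin{equation}\label{layer}
\dot Y=g_*+(Y^2-1)W+Y\int_\cL\cG\,d\mu'+\text{negligible}.
\end{equation}
The two middle terms are nonnegative, and
\begin{equation}\label{middle}
(Y^2-1)W+Y\int_\cL\cG\,d\mu'\le C(Y-1)(R^{-1}+R^{-\beta}).
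\end{equation}
Therefore only particles with negligible $\zeta$ can exit before time $t_0$. We remove from $\cL$ those that do. The layer stage and the first shift last a time $2\theta$, so
\begin{equation}\label{start}
Y(t_0)=1+\frac{1+\zeta+o(1)}R,\qquad \nu(\cL)\big|_{t=t_0}=R^{-\beta}\big(1+O(R^{-1})\big).
\end{equation}

\step{Step 3: Hold the layer.}
For $t\in[t_0,t_1]$ put
\[
E(t)=\sup_\cL|Y-Y_0|+\big|\log(\nu(\cL)/\nu_0)\big| .
\]
We argue as long as $E\le1$ and no particle of $\cL$ has exited. On $\cL\times\cL$ we have $\cG=1-Y_0^{-2}+O(E)$, and $\mu(\cL)=Y_0^\beta\nu_0(1+O(E))$. Subtracting \eqref{hold} from \eqref{layer} gives
\begin{equation}\label{diff}
\dot Y-\dot Y_0=(Y^2-1)W+O(R^{-\beta}E)+\text{negligible}.
\end{equation}
The contribution of $\cL$ to $2\int_\cL U_+d\nu$ is
\[
2\iint_{\cL\times\cL,\ Y<Y'}Y\,Y'^{\,\beta-1}\,d\nu\,d\nu'=Y_0^\beta\,\nu(\cL)^2(1+O(E)).
\]
The other particles contribute $O(\nu(\cL)/R)$. By \eqref{nudot} and the equation for $\nu_0$,
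\[
\frac d{dt}\log(\nu(\cL)/\nu_0)=O(R^{-\beta}E+R^{-1}).
\]
Together with \eqref{start} and \eqref{diff}, Gronwall's inequality now gives $E\le C/R$. Since $Y_0^2-1=\Phi$, integration of \eqref{diff} yields
\[
Y-Y_0=\frac1R\Big(1+\zeta+R\int_{t_0}^t\Phi W+o(1)\Big)\ge\frac1{2R}.
\]
Thus no particle of $\cL$ exits, the estimates hold up to time $t_1$, and
\[
Y(t_1)=1+\frac{1+\zeta+\Delta+o(1)}R,\qquad 0\le\Delta\le C .
\]

\step{Step 4: Cut the layer.}
During the cut, \eqref{layer} and \eqref{middle} give
\[
Y(t)=Y(t_1)+\int_{t_1}^tg_*+o(R^{-1}).
\]
The integral decreases from $0$ to $-(2+\epsilon)/R$. After the cut we have $\dot Y\ge g_*-{}$negligible, with $g_*\ge0$. Hence a particle of $\cL$ exits if $\zeta<1+\epsilon-\Delta-o(1)$, and it remains until time $\tau$ if $\zeta>1+\epsilon-\Delta+o(1)$. The surviving fraction of $\cL$ is therefore $[(\Delta-1)/\epsilon]+o(1)$.

The base stage inserts the mass $(1+s)R^{-\beta}$, up to a negligible error, and only a negligible part of it exits. By \eqref{frozen} we obtain the formula in $(c)$. After the second shift, all particles that entered before $t_1+2$ satisfy $Y\ge2-o(1)$. This completes the proof of $(c)$.
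\end{proof}

\subsection{The outgoing peakon}
The next lemma computes $W$ for initial states of the kind that Lemma \ref{one} produces at time $\tau$.

\begin{lemma}\label{two}
Suppose that at $t=0$ the half-line splits, from left to right, into three intervals of particles $\cC_0,\cD_0,\cO_0$ such that:
\begin{enumerate}[$(a)$]
\item $Y\le C$ on $\cC_0$, the part of $\cC_0$ in $\{Y<\frac32\}$ has negligible mass, and $p:=R^\beta\nu(\cC_0)\in[\frac12,4]$;
\item $\mu(\cD_0)$ is negligible;
\item $Y\ge R/2$ on $\cO_0$, and $\omega(\cO_0)\le C/(R\tau)$.
\end{enumerate}
Then
\begin{gather}
RW(t)=pe^{-pt}+o(1),\qquad \theta\le t\le t_1,\label{signal}\\
Ru_x(0,\theta)=2p+o(1),\label{sample}\\
u(x,\theta)=pe^{-|x-\log R|}+o(1),\qquad 0\le x\le\log R+1.\label{profile}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Ydot}, only a negligible part of $\cC_0$ can exit. Moreover $Y\ge R/3$ on $\cO_0$, and $Y\ge R-C$ on $\cC_0$ for $t\ge\theta$. By Lemma \ref{one}, the particles entering after $t=0$ have total mass $o(1)$. We argue on the largest interval $[0,t']\subset[0,t_1]$ on which
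\begin{equation}\label{boot}
\mu(\cC_0\cup\cD_0)\le5\qquad\text{and}\qquad Y\le2e^{4t_1}R\ \text{ on }\cC_0 .
\end{equation}
By \eqref{mudot}, $\mu(\cD_0)$ stays negligible. Lemma \ref{decay} applies to $\cO_0$ with $\Lambda\le C$, so $\omega(\cO_0)\le C/(R\tau)$. In particular, $Y\omega(\cO_0)=o(1)$ on $\cC_0$.

During the push we have $\dot Y=g+O(R)$ and $U_+=O(1)$ on $\cC_0$, and the push lasts a time $1/R$. Thus $Y\le R+C$ and $\nu(\cC_0)=R^{-\beta}(p+o(1))$ throughout the push. At its end,
\[
Y=R+O(1)\ \text{ on }\cC_0,\qquad \mu(\cC_0)=p+o(1).
\]

For $t\ge\theta$, \eqref{Upm} gives on $\cC_0$
\[
U_+=\int_{\cC_0\cap\{Y'>Y\}}\frac Y{Y'}\,d\mu'+o(1),\qquad
U_-=\int_{\cC_0\cap\{Y'<Y\}}\frac{Y'}Y\,d\mu'+o(1).
\]
Hence $u_x=O(1)$ on $\cC_0$, and the length of $\cC_0$ in the variable $x$ remains $O(1/R)$. It follows that $u=\mu(\cC_0)+o(1)$ on $\cC_0$. The two displayed integrals have the same $\mu$-integral over $\cC_0$, so \eqref{mudot} gives $\frac d{dt}\mu(\cC_0)=o(1)$. Therefore
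\[
\mu(\cC_0)=p+o(1),\qquad Y=Re^{pt}(1+o(1))\ \text{ on }\cC_0 .
\]
These estimates improve \eqref{boot}, so $t'=t_1$. Since $W=\omega(\cC_0)+o(1/R)$, we obtain \eqref{signal}.

At $t=\theta$, the quantities $g$, $\kappa$ and $\mu(\cD)$ are negligible and $\cC$ is empty. Thus \eqref{sample} follows from \eqref{neu}. Formula \eqref{profile} follows from \eqref{green}, where $\cO_0$ contributes at most $Y\omega(\cO_0)=o(1)$.
\end{proof}

\section{Universality of the Neumann value}\label{univ}

\begin{theorem}[Universality]\label{main}
Let $b>1$, let $f:\R\to[1,2]$ be continuous, and let $\delta>0$. There is $\eta_0>0$ with the following property. Whenever $\kappa\ge0$, $T>0$ and $\kappa T\le\eta_0$, there exist
\begin{itemize}
\item constants $A,L>0$ and $t_*\in(0,T)$,
\item a nonempty open set $\cU\subset C^\infty(\R/T\Z)^2$ of admissible boundary data,
\item a nonnegative function $h_1\in C^\infty(\R/T\Z)$,
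\end{itemize}
for which the statements below hold. Let $(g,h)\in\cU$ and $s\in[0,1]$, and let $m_0$ be any admissible initial datum. Let $u$ be the solution with boundary data $(g,h+sh_1)$, and define $p_k$ by
\begin{equation}\label{pk}
u_x(0,kT+t_*)=2Ae^{-L}p_k .
\end{equation}
\begin{enumerate}[$(a)$]
\item For all $k\ge1$,
\begin{gather*}
|p_{k+1}-f(p_k)-s|\le\delta,\\
\big|u(x,kT+t_*)-Ap_ke^{-|x-L|}\big|\le\delta A,\qquad 0\le x\le L+1 .
\end{gather*}
\item $|p_1-c-s|\le\delta$, where $c\in[1,2]$ does not depend on $s$. If $m_0=0$, then $c=1$.
\item There is a nonnegative $m_*\in C_c^\infty(\R_+)$ such that, if $m_0=\sigma m_*$ with $\sigma\in[1,2]$, then $|p_0-\sigma|\le\delta$ and $(a)$ also holds for $k=0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
We first work with the period $\tau$ and with data satisfying \eqref{near}. We take $A=1$, $L=\log R$ and $t_*=\theta$. Since \eqref{near} is invariant under translation by $\tau$, the two lemmas apply in every period. Let $\Delta_k$ be the value of $\Delta$ for the period $[k\tau,(k+1)\tau]$.

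\step{Step 1: Iterate.}
Let $k\ge1$. By Lemma \ref{one}, the state at time $k\tau$ satisfies the hypotheses of Lemma \ref{two}, with $p$ equal to
\begin{equation}\label{Pk}
P_k=1+s+\Big[\frac{\Delta_{k-1}-1}\epsilon\Big]+o(1).
\end{equation}
The constants do not depend on $k$, because Lemma \ref{one} holds for arbitrary initial data. By \eqref{sample} and \eqref{signal},
\[
p_k=P_k+o(1),\qquad \Delta_k=\int\Phi(t)P_ke^{-P_kt}dt+o(1).
\]
The function $[\,\cdot\,]$ is $1$-Lipschitz and fixes $f(P_k)-1$. Hence \eqref{Phi} and \eqref{Pk} give
\[
|P_{k+1}-f(P_k)-s|\le\delta/2+o(1).
\]
Since $f$ is uniformly continuous on $[\frac12,4]$, the first estimate in $(a)$ follows for large $R$. The second is \eqref{profile}.

\step{Step 2: Start the iteration.}
Put $c=1+[(\Delta_0-1)/\epsilon]$. The number $\Delta_0$ depends only on the solution up to time $t_1$, and $H_1$ vanishes on $[0,t_1]$. So $c$ is unchanged when a multiple of $H_1$ is added to $H$. If $m_0=0$, then $W(0)=\kappa/2$ is negligible. By Lemma \ref{decay}, with $\Lambda\le CR$, $W$ remains negligible, and hence $c=1$. This proves $(b)$.

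For $(c)$, let $m_*=2R^{-\beta}e^{\beta x}\vartheta(x)$, where $\vartheta\ge0$ is smooth, is supported in $(\frac12,1)$, and has integral one. Lemma \ref{two} applies at $t=0$ to the intervals $0<x<1$, $1<x<\log R$ and $x>\log R$, with $p=\sigma+o(1)$. The argument of Step 1 then covers $k=0$.

\step{Step 3: Rescale.}
Fix $R$ large and put $\eta_0=\eta\tau$. If $\tilde u$ solves \eqref{eq} with parameter $\tilde\kappa$, then $u(x,t)=A\tilde u(x,At)$ solves it with parameter $\kappa=A\tilde\kappa$. Given $\kappa T\le\eta_0$, take $A=\tau/T$, so that $\tilde\kappa\le\eta$.

Consider the smooth $\tau$-periodic pairs $(\tilde g,\tilde H)$ such that $|\tilde g-g_*|<\eta$, $|\tilde H-H_*|<\eta$, $\tilde H>0$, and all zeros of $\tilde g$ are simple. They are admissible and form a nonempty open set. Let $\cU$ be the image of this set under
\[
g(t)=A\tilde g(At),\qquad h(t)=A\tilde H(At)-\kappa .
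\]
Finally put $h_1(t)=AH_1(At)$ and $t_*=\theta/A$, and multiply $m_*$ by $A$. \qed

\subsection{Chaotic and subharmonic responses}

\begin{corollary}\label{chaos}
Let $b>1$ and $0<\varrho<1$, and let $\kappa T$ be sufficiently small. The objects in Theorem \ref{main} can be chosen so that, for every $(g,h)\in\cU$ and every sequence $(a_k)$ in $[1,2]$:
\begin{enumerate}[$(a)$]
\item there is a smooth, compactly supported $m_0\ge0$ for which the solution with boundary data $(g,h)$ satisfies $|p_k-a_k|\le\varrho$ for all $k\ge1$;
\item for every admissible $m_0$ there is $s\in[0,\varrho]$ for which the solution with boundary data $(g,h+sh_1)$ satisfies $|p_k-a_k|\le\varrho$ for all $k\ge2$.
\end{enumerate}
For each $n\ge2$ and $\kappa T$ sufficiently small, they can instead be chosen so that:
\begin{enumerate}[$(a)$]\setcounter{enumi}{2}
\item for every $(g,h)\in\cU$ and every admissible $m_0$ that is small in $L^1\cap L^\infty$, the solution with boundary data $(g,h)$ satisfies $|p_{k+1}-1-j/n|\le1/(4n)$ whenever $k\ge0$, $k\equiv j\pmod n$ and $0\le j<n$.
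\end{enumerate}
\end{corollary}

\begin{proof}
Let $r=\varrho/10$, $\delta=r/4$ and $f(p)=\frac32+\frac12\cos(2\pi p/r)$. Then $f$ maps every closed interval of length $r$ onto $[1,2]$. Choose closed intervals $J_k\subset[1+3r,2-3r]$ of length $r$, all of whose points lie within $\varrho$ of $a_k$.

In case $(a)$ we vary $\sigma\in[1,2]$ with $s=0$. In case $(b)$ we vary $s\in[0,2r]$. By Proposition \ref{wp}, each $p_k$ is a continuous function of the parameter. By Theorem \ref{main}, the range of $p_0$ in case $(a)$, and that of $p_1$ in case $(b)$, contains an interval of length $r$.

Suppose that $p_k(S)$ contains an interval of length $r$, where $S$ is a closed parameter interval. Then $p_{k+1}$ takes on $S$ a value at most $1+2r+\delta$ and a value at least $2-\delta$. Hence there is a closed interval $S'\subset S$ with $p_{k+1}(S')=J_{k+1}$. Repeating this step gives nested intervals, and any point in their intersection has the required property.

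For $(c)$, let $\delta=1/(8n)$ and $q_j=1+j/n$ for $0\le j<n$, with $q_n=q_0$. Choose $f$ equal to $q_{j+1}$ on $[q_j-2\delta,q_j+2\delta]$. By Theorem \ref{main}$(b)$ and Proposition \ref{wp}, $|p_1-q_0|\le2\delta$ for small $m_0$. The claim follows by induction.
\end{proof}

\begin{remark}
Take $\varrho<\frac14$, $a_k=2$ when $k$ is a square, and $a_k=1$ otherwise. Then $p_k>\frac74$ infinitely often, while $p_k<\frac54$ on arbitrarily long blocks. Thus $u_x(0,t)$ is not asymptotically almost periodic. By $(b)$ this occurs for $m_0=0$, and also for any other initial datum.

Next take the $a_k$ in a set of $N$ points that are $3\varrho$ apart. Then $(a)$ gives $N^n$ distinguishable Neumann histories over any $n$ consecutive periods $k\ge1$. In this sense the topological entropy per period is at least $\log N$, for all boundary data in an open set.
\end{remark}

\section{Asymptotic periodicity for inflow data}\label{inflow}

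We now turn to the CH equation with $g>0$.

\begin{theorem}[Loss of memory]\label{order}
Let $b=2$ and $\kappa=0$. Suppose that the boundary data are admissible and that, for some constants $\gamma,\Gamma>0$,
\begin{equation}\label{ratio}
\gamma\le g(t)\le\Gamma,\qquad 0\le g(t)h(t)\le\tfrac32\gamma^2,\qquad t\ge0 .
\end{equation}
There is a constant $C=C(\gamma,\Gamma)$ such that any two solutions with these boundary data and arbitrary admissible initial data satisfy
\begin{equation}\label{forget}
|u_x(0,t)-\tilde u_x(0,t)|\le Ct^{-1/6},\qquad t\ge1 .
\end{equation}
If $g$ and $h$ are $T$-periodic, there is a continuous $T$-periodic function $g_1^\infty$, independent of the initial datum, such that
\[
|u_x(0,t)-g_1^\infty(t)|\le Ct^{-1/6},\qquad t\ge1 .
\]
\end{theorem}

For example, $g=\gamma(2+\sin\alpha t)$ and $h=\gamma/2$ satisfy \eqref{ratio} for all $\gamma>0$ and all $\alpha$.

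\subsection{Proof of Theorem \ref{order}}
Here $\beta=1$ and $\nu=\omega$. No particle exits, and mass enters at the rate $j=gh/2$. We use the string formulation of CH \cite{BSS}, in which the spectral measure of the free flow evolves linearly, as in \cite{Mo}. The energy argument in Step 3 resembles the use of positive definite kernels for Volterra equations \cite{NS}.

\step{Step 1: Introduce the Weyl function.}
Let $\cK$ be the integral operator on $L^2(\nu)$ with kernel $\min(Y,Y')$. It is nonnegative and has finite trace $\int Yd\nu=\int d\mu$. Let $\rho$ be its spectral measure with respect to the constant function $1$, and define
\[
F(z)=\langle(z-\cK)^{-1}1,1\rangle=\int\frac{d\rho(r)}{z-r},\qquad c_n=\langle\cK^n1,1\rangle=\int r^nd\rho(r).
\]
Then $c_0=B$ and $c_1\ge B^2$.

Since $Y\ge1$, we can write $\cK=\cK_1+\langle\cdot,1\rangle1$, where $\cK_1$ has the nonnegative definite kernel $\min(Y-1,Y'-1)$. Hence $F=F_1/(1-F_1)$, where $F_1$ is defined by $\cK_1$ in the same way. On the imaginary axis $\re F_1\le0$. Therefore, for $z=i\xi$ with $\xi\in\R\setminus\{0\}$,
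\begin{equation}\label{F1}
|F|^2\le-\re F .
\end{equation}
In particular $|F|\le1$, so $\rho$ has no atom at $0$. The integral representation of $F$ then gives
\begin{equation}\label{F2}
\frac1{2\pi}\int_\R(-\re F)\,d\xi=\frac B2,\qquad \re\frac Fz\le0,\qquad |F|\le\frac B{|\xi|},\qquad |zF-B|\le\frac{c_1}{|\xi|}.
\end{equation}

\step{Step 2: Find its evolution.}
Put $a=g-B$. Equations \eqref{Ydot} and \eqref{nudot} become
\[
\dot Y=a+\int\min(Y,Y')^2d\nu',\qquad (\log d\nu)^{\cdot}=-2Y\nu((Y,\infty)).
\]
We first ignore the entering particles. Fix a time $t'$ and work in $L^2(\nu(t'))$, regarded as a space of functions of the particles. Let $e=(d\nu(t)/d\nu(t'))^{1/2}$. Then $\cK$ is represented by the operator $K$ with kernel $\min(Y,Y')ee'$, and the function $1$ by $e$. Let $S$ be the skew-symmetric operator with kernel $\frac12\operatorname{sgn}(Y-Y')\min(Y,Y')ee'$. We claim that
\begin{equation}\label{lax}
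\dot e=Se-\tfrac12Ke,\qquad \dot K=[S,K]+a\langle\cdot,e\rangle e .
\end{equation}
Both sides of the first identity equal $-eY\nu((Y,\infty))$. For $Y_1<Y_2$, both sides of the second have the kernel
\[
e_1e_2\Big(a+\int_{Y<Y_1}Y^2d\nu-Y_1Y_2\,\nu((Y_2,\infty))\Big).
\]
Differentiation under the integrals is justified because $u$ and $u_x$ are bounded. By \eqref{lax}, the motion of the particles contributes $-c_{n+1}+a\sum_{i+l=n-1}c_ic_l$ to $\dot c_n$.

The entering mass sits at $Y=1$, where $\min(1,Y')=1$. Inserting it in the multiple integral $c_n=\int\prod_{i<n}\min(Y_i,Y_{i+1})\,d\nu_0\cdots d\nu_n$, we arrive at
\begin{equation}\label{mom}
\dot c_n=-c_{n+1}+a\sum_{i+l=n-1}c_ic_l+j\Big(\delta_{n0}+2c_{n-1}+\sum_{i+l=n-2}c_ic_l\Big),
\end{equation}
where $c_{-1}=0$. Multiply by $z^{-n-1}$ and sum for large $|z|$. Analytic continuation of the time-integrated identity gives
\begin{equation}\label{Ft}
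F_t=-zF+B+(g-B)F^2+\frac jz(1+F)^2,\qquad z\notin[0,\infty).
\end{equation}

For $n=0$, \eqref{mom} and \eqref{ratio} give $\dot B\le\frac34\gamma^2-B^2$. Hence $B\le\frac{\sqrt3}2\gamma+1/t$, and
\begin{equation}\label{Bbound}
B\le0.88\,\gamma,\qquad t\ge t_2:=100/\gamma .
\end{equation}
For $n=1$ and $t\ge t_2$, the inequality $c_1^2\le Bc_2$ gives $\dot c_1\le C-c_1^2/\gamma$. Thus $c_1\le C$ for $t\ge t_2+1$.

\step{Step 3: Compare two solutions.}
Put
\[
D=F-\tilde F,\qquad \Sigma=F+\tilde F,\qquad d=B-\tilde B,\qquad B_*=\tfrac12(B+\tilde B).
\]
By \eqref{Ft},
\[
D_t=-zD+d+(g-B_*)\Sigma D-\frac d2(F^2+\tilde F^2)+\frac jz(2+\Sigma)D .
\]
For $z=i\xi$, the coefficients $z$ and $2j/z$ are purely imaginary. Using \eqref{F1} and $\re(\Sigma/z)\le0$, we find
\begin{equation}\label{point}
\partial_t|D|^2\le2d\,\re D+2(g-B_*)|D|^2\re\Sigma+|d|\,|D|\,(-\re\Sigma).
\end{equation}
Define
\[
N=\frac1{2\pi}\int_\R|D|^2d\xi,\qquad I=\frac1{2\pi}\int_\R(-\re\Sigma)|D|^2d\xi .
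\]
By \eqref{F2}, $\frac1{2\pi}\int\re D\,d\xi=-d/2$ and $\frac1{2\pi}\int(-\re\Sigma)\,d\xi=B_*$. We integrate \eqref{point} and apply the Cauchy--Schwarz inequality to the last term. For $t\ge t_2$, by \eqref{Bbound},
\begin{equation}\label{contract}
\dot N\le-d^2-2(g-B_*)I+|d|\sqrt{B_*I}\le-\Big(2g-\frac94B_*\Big)I\le-\frac\gamma{50}I .
\end{equation}

\step{Step 4: Obtain the rate.}
By \eqref{F1}, $-\re\Sigma\ge\frac12|D|^2$, so $\int|D|^4d\xi\le4\pi I$. Also $|D|\le2\gamma/|\xi|$. Splitting the integral for $N$ at $|\xi|=\Lambda$ gives
\[
N\le C\big(\Lambda^{1/2}I^{1/2}+\Lambda^{-1}\big)\qquad\text{for all }\Lambda>0 .
\]
Hence $N^3\le CI$. Then \eqref{contract} gives $\dot N\le-N^3/C$, and so $N\le C(t-t_2)^{-1/2}$.

For $t\ge t_2+1$, the last estimate in \eqref{F2} gives $|d|\le|\xi||D|+C/|\xi|$. Averaging over $\xi\in[\Lambda,2\Lambda]$ yields $|d|\le C(\Lambda^{1/2}N^{1/2}+\Lambda^{-1})$, and therefore
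\[
|d|\le CN^{1/3}\le Ct^{-1/6}.
\]
For $1\le t\le t_2+1$ the same bound follows from $B,\tilde B\le\gamma+1$. In view of \eqref{neu}, this proves \eqref{forget}.

If the data are $T$-periodic, then $u(x,t+nT)$ is a solution with the same boundary data. By \eqref{forget},
\[
|u_x(0,t+nT)-u_x(0,t)|\le Ct^{-1/6}\qquad\text{for all }n\ge0,\ t\ge1 .
\]
Thus $u_x(0,t+nT)$ converges uniformly on $[0,\infty)$ to a continuous $T$-periodic function $g_1^\infty$, and the stated estimate holds. By \eqref{forget}, the limit does not depend on the initial datum. \qed

\appendix
\section{Proof of Proposition \ref{wp}}\label{app}

It suffices to work on a time interval, which we take to start at $0$, on which $g\ge0$ or $g\le0$.

\subsection{The linear problem}
Let $u$ be a given velocity with $u(0,t)=g(t)$, with $u,u_x$ continuous, and with $u,u_x,u_{xx}$ bounded. Define $M$ by \eqref{transport}.

If $g\le0$, backward characteristics stay in $x>0$. If $g\ge0$, forward characteristics do. In the latter case the point reached at time $t$ from $(0,\sigma)$ has derivative $-g(\sigma)\exp\int_\sigma^tu_x$ with respect to $\sigma$. By Sard's lemma, the times with $g(\sigma)=0$ contribute a null set of points. Thus $M\,dx$ enters at the rate $g_+H$, and its logarithmic derivative along characteristics is $-\beta u_x$.

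Define
\[
Z(x,t)=\int_x^\infty e^{-y}M\,dy,\qquad J(x,t)=\int_x^\infty(u+\beta u_x)e^{-y}M\,dy .
\]
It follows that
\begin{equation}\label{Z}
\frac d{dt}Z(q(t),t)=-J(q(t),t),\qquad \frac d{dt}Z(0,t)=gH-J(0,t),
\end{equation}
where $q$ is any characteristic in $x>0$, and the second identity holds if $g\ge0$. In particular, $Z$ is continuous.

\subsection{Local solutions}
Fix $K>2(\|M_0\|_\infty+\|m_0\|_1+\sup H)$. Let $\mathcal X$ be the set of functions $M$ on $\R_+\times[0,t']$ such that $0\le M\le K$, $\|M(\cdot,t)-\kappa\|_1\le K$, and $Z$ is continuous. By weak-$*$ compactness, $\mathcal X$ is complete for the distance
\[
\sup_{t\le t'}\|M-\tilde M\|_*,\qquad \|M-\tilde M\|_*=\sup_xe^x|Z-\tilde Z| .
\]
Each $M\in\mathcal X$ determines a velocity $u$ by \eqref{green}. With $m=M-\kappa$, it satisfies
\begin{equation}\label{ux}
u+u_x+\kappa=e^xZ,\qquad \|u_x\|_1\le|g|+2\|m\|_1,\qquad \|u_x\|_\infty\le|g|+\|m\|_1 .
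\end{equation}
Two such velocities agree at $x=0$, so the first relation gives
\[
\|u-\tilde u\|_\infty+\|u_x-\tilde u_x\|_\infty\le3\|M-\tilde M\|_* .
\]

Let $M^\sharp$ solve the linear problem with velocity $u$. For small $t'$, \eqref{transport} gives $M^\sharp\le K$. Along characteristics, $n=M^\sharp-\kappa$ satisfies $\dot n=-bu_x(n+\kappa)$. Hence
\[
\|n(\cdot,t)\|_1\le e^{Ct}\Big(\|m_0\|_1+\int_0^t\big(|gh|+b\kappa\|u_x\|_1\big)\Big)\le K
\]
for small $t'$. Thus $M^\sharp\in\mathcal X$.

To compare two outputs, follow a characteristic of $u$ backward. If $g\ge0$ and it reaches the boundary, continue along the boundary. On this path $Z^\sharp$ obeys \eqref{Z}. The function $\tilde Z^\sharp$ obeys its own version of \eqref{Z} up to an error of at most $Ke^{-x}|u-\tilde u|$, because $|\tilde Z^\sharp_x|\le Ke^{-x}$. Since $u+\beta u_x$ is bounded and Lipschitz in $x$, an integration by parts gives
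\[
e^x|J^\sharp-\tilde J^\sharp|\le C\big(\|M-\tilde M\|_*+\|M^\sharp-\tilde M^\sharp\|_*\big).
\]
Allowing different data $m_0$ and $h$, we conclude that
\begin{align*}
\|M^\sharp-\tilde M^\sharp\|_*(t)\le{}&C\big(\|m_0-\tilde m_0\|_\infty+\|h-\tilde h\|_\infty\big)\\
&+C\int_0^t\big(\|M-\tilde M\|_*+\|M^\sharp-\tilde M^\sharp\|_*\big).
\end{align*}
Hence $M\mapsto M^\sharp$ is a contraction for small $t'$, and its fixed point is a solution. Every solution is such a fixed point for some $K$, so uniqueness follows. The same inequality, with $\|m_0-\tilde m_0\|_\infty$ replaced by the distance $\|\cdot\|_*$ at the starting time, can be iterated over successive intervals. This gives the Lipschitz estimate.

\subsection{Global solutions}
As on the line \cite{CE,Mol}, the sign of $M$ yields an $L^1$ bound. Let $m_-=\max(-m,0)\le\kappa$, and let $q_\xi$ be the Jacobian of the flow. Along characteristics,
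\[
(mq_\xi)^{\cdot}=-(\beta m+b\kappa)u_xq_\xi,\qquad |(m_-q_\xi)^{\cdot}|\le b\kappa|u_x|q_\xi .
\]
Moreover, $\int mu_x\,dx=\frac12(u_x(0,t)^2-g^2)$ and $\int u_x\,dx=-g$. Including the boundary fluxes, we obtain
\[
\frac d{dt}\int m\le|g|(|h|+\kappa)+\frac\beta2g^2+b\kappa|g|,\qquad
\frac d{dt}\int m_-\le\kappa|g|+b\kappa\|u_x\|_1 .
\]
Since $\|m\|_1=\int m+2\int m_-$, \eqref{ux} and Gronwall's inequality bound $\|m\|_1$ on bounded time intervals. Then \eqref{ux} bounds $\|u_x\|_\infty$, and \eqref{transport} bounds $\|M\|_\infty$. The local solution therefore extends to all times. \qed

\end{document}
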